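\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newcommand{\Note}{\medskip\noindent{\it Note}. }
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Application of the $\tau$-Function Theory of PIV to the Enumeration of Maps:
Vertices, Faces and Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $M_g(v,f)$ of rooted maps of genus $g$ with $v$ vertices and $f$ faces
was evaluated asymptotically by Bender, Canfield and Richmond for fixed $g$, and by
Elvey Price, Fang, Louf and Wallner for $f=1$. We give an explicit asymptotic
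equivalent, constant included, which holds as $g\to\infty$ uniformly in all
$v,f\ge1$. No relation between the three parameters is assumed. The generating
series is a Hamiltonian of the fourth Painlev\'e equation, whose two parameters are
the weights of vertices and faces. Its growth with the genus is governed by a Stokes
multiplier, which we compute from a B\"acklund transformation and one classical
solution.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

A map is a connected graph, with loops and multiple edges allowed, drawn on a closed
oriented surface so that every face is a disc. It is rooted by marking a corner, and
is counted up to orientation preserving homeomorphism. Let $M_g(v,f)$ be the number
of rooted maps of genus $g$ with $v$ vertices and $f$ faces. Such a map has
\[
 n=v+f+2g-2
\]
edges. These numbers were tabulated by Walsh and Lehman \cite{WL}. Carrell and Chapuy
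\cite[Theorem 2]{CC} proved that the polynomials
$m_n=\sum M_g(v,f)x^vy^f\hbar^{2g}$, summed over the triples with $n$ edges, are
determined by $m_0=xy$, $m_{-1}=0$ and
\begin{equation}\label{CC}
\begin{split}
(n+1)m_n={}&2(x+y)(2n-1)m_{n-1}+\hbar^2(n-1)(2n-1)(2n-3)m_{n-2}\\
&+3\sum_{i+j=n-2}(2i+1)(2j+1)m_im_j .
\end{split}
\end{equation}
Our subject is the size of $M_g(v,f)$ when the genus is large.

For fixed $g$, and $v/f$ bounded away from $0$ and $\infty$, an asymptotic equivalent
was found by Bender, Canfield and Richmond \cite{BCR}. For $f=1$ the recurrence is the
linear one of Harer and Zagier \cite{HZ}. Parts of this case were treated in
\cite{ACCR,CKM}, and it was completed by Elvey Price, Fang, Louf and Wallner
\cite{EFLW}, who point out the lack of general tools for such multivariate problems.
When $g$ is proportional to $n$, the work of Budzinski and Louf \cite{BL1,BL2} gives
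the sum of $M_g(v,f)$ over $v+f=n+2-2g$ up to a factor $e^{o(n)}$, without separating
$v$ from $f$. The typical values $v,f\approx\log n$ for unconstrained genus are
described in \cite{BCP}. We know of no earlier asymptotic formula for $M_g(v,f)$ with
$v$, $f$ and $g$ all of order $n$, or with $f$ and $g$ large but small compared with
$v$.

We start from the idea of Forrester and Witte \cite{FW}. They identified the GUE
average of a power of the characteristic polynomial with a $\tau$-function of PIV in
the sense of Okamoto \cite{Ok}, and reached it by B\"acklund shifts from a classical
solution. The same Hamiltonian, at arbitrary values of its parameters, generates the
numbers $M_g(v,f)$. Table \ref{tab} sets out the correspondence we use.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Painlev\'e theory & Maps\\
\hline
Hamiltonian $H$ and its $\sigma$-form & Generating series and recurrence (\ref{CC})\\
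Parameters $x$, $y$ & Weights of vertices and faces\\
Stokes jump of two sectorial solutions & Growth with the genus\\
B\"acklund shift and classical solution & The constant in the asymptotic formula\\
\hline
\end{tabular}
\caption{Painlev\'e IV and the enumeration of maps.}\label{tab}
\end{table}

To state the result, put
\begin{equation}\label{pq}
\begin{gathered}
\sigma=1-2p-2q,\qquad r=1-p-q,\qquad \Delta=\sigma^2-4pq,\\
X=p(\sigma+p),\qquad Y=q(\sigma+q),
\end{gathered}
\end{equation}
and on the domain $\cG=\{p,q>0:\ \sigma>2\sqrt{pq}\}$ define
\begin{equation}\label{La}
L_1=\log\frac{1-2q+\sqrt\Delta}{1-2q-\sqrt\Delta},\qquad
L_2=\log\frac{1-2p+\sqrt\Delta}{1-2p-\sqrt\Delta},\qquad
a=\tfrac12\sqrt\Delta-XL_1-YL_2 .
\end{equation}
For $v,f,g\ge1$ the equations
\begin{equation}\label{saddle}
2gXL_1=va,\qquad 2gYL_2=fa
\end{equation}
have exactly one solution in $\cG$ (Prop.~\ref{pSad}). Let $\Sigma$ be the Hessian
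matrix of $-2g\log a$ with respect to $(\log X,\log Y)$ at this point. Its entries
are given in (\ref{Sigma}). Write
\[
\Gamma^*(w)=\frac{\Gamma(w)}{\sqrt{2\pi}\,w^{w-1/2}e^{-w}} .
\]
We prove (Prop.~\ref{pMain}) that as $g\to\infty$, {\it uniformly in all integers
$v,f\ge1$},
\begin{equation}\label{main}
M_g(v,f)\sim
\frac{\sqrt{2pqr}}{4\pi^{5/2}(2n+1)\Delta^{1/4}\sqrt{\det\Sigma}}\;
\frac{\Gamma(2g-\frac12)\,a^{1/2-2g}X^{-v}Y^{-f}}
{\Gamma^*(v)\,\Gamma^*(f)\,\Gamma^*(v/L_1)\,\Gamma^*(f/L_2)} .
\end{equation}
When $v$, $f$ and $g$ are all of order $n$, the four factors $\Gamma^*$ tend to $1$.
The right-hand side is then $n^{2g-3}$ times an explicit exponential and an explicit
factor of order one. We obtain no rate of convergence in (\ref{main}), and we do not
treat bounded $g$.

Several tools are borrowed. The variables $p,q$ are those of Arqu\`es and of
\cite{BCR}. Recovering high orders from an exponentially small jump is a standard
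device, applied to matrix models in \cite{MSW} and to PI in \cite{GIKM}. Connection
formulas for PIV of the kind needed here are known from the isomonodromy method
\cite{IK}. We derive ours directly, together with an error bound uniform in both
parameters, and fix a periodic factor as in Wielandt's characterisation of the gamma
function.

Section 2 contains the algebra: the $\sigma$-form, the B\"acklund shift, the planar
solution and a positivity property. In Sect.~3 we construct sectorial solutions and
compute their jump. Section 4 deduces the large genus behaviour of the generating
functions and extracts their coefficients. Section 5 lists some further problems. The
letters $c,C$ denote positive constants, and $\asymp$ means that a ratio lies between
two of them. They are absolute up to the end of Sect.~4.1.

\section{$\tau$-Function Theory for the Map Series}

\subsection{The $\sigma$-form of PIV}

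With $'=d/dt$, define the formal series
\begin{equation}\label{Hdef}
H=\sum_{n\ge0}m_nt^{-2n-1}=\sum_{g\ge0}\hbar^{2g}H_g,\qquad
W=-H'=\sum_{g\ge0}\hbar^{2g}W_g ,
\end{equation}
and the cubic $K(w)=4w(w+x)(w+y)$. On $K$ a prime means $d/dw$.

\begin{proposition}
The series (\ref{Hdef}) satisfy
\begin{align}
\hbar^2W''&=t(H+tW)-\tfrac12K'(W),\label{E1}\\
(H+tW)^2&=\hbar^2(W')^2+K(W).\label{E2}
\end{align}
\end{proposition}
\begin{proof}
The coefficient of $t^{-2n}$ in (\ref{E1}) is equivalent to (\ref{CC}) for $n\ge1$,
and to $m_0=xy$ for $n=0$. Multiply (\ref{E1}) by $2W'$ and integrate, using
$(H+tW)'=tW'$. This gives (\ref{E2}), since all terms vanish at $t=\infty$.
\end{proof}

\Note For $\hbar=1$ and $(x,y)=(N,-b)$, Eq.~(\ref{E2}) for $-\sqrt2H(\sqrt2s)$ is the
$\sigma$-form of PIV obeyed by $\frac d{ds}\log\langle\prod_l(s-\lambda_l)^b\rangle$
in the $N\times N$ GUE \cite[Sect.~4.2]{FW}. Both equations are symmetric in $x,y$,
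even in $\hbar$, and invariant under
\begin{equation}\label{scale}
(t,x,y,\hbar,H,W)\mapsto(\epsilon t,\epsilon^2x,\epsilon^2y,\epsilon^2\hbar,
\epsilon^3H,\epsilon^2W).
\end{equation}

\subsection{B\"acklund transformation and a classical solution}

\begin{proposition}[{\cite{Ok}, \cite[Sect.~2]{FW}}]\label{pB}
Let $\hbar=1$. If $H$ and a nonconstant $W=-H'$ solve (\ref{E1}), (\ref{E2}), then
\begin{equation}\label{shift}
H+\frac{H+tW-W'}{2(W+y)}
\end{equation}
solves them with $y$ replaced by $y+1$. If $\psi'+t\psi=1$, then $H=-\psi'/\psi$ is a
solution for $x=y=1$.
\end{proposition}
\begin{proof}
Put $\sP=(H+tW-W')/(2W+2y)$ and $\sQ=(H+tW+W')/(2W+2x)$. Then (\ref{E1}), (\ref{E2})
are equivalent to $W=\sP\sQ$, $H=x\sQ+y\sP-\sP\sQ(t-\sP-\sQ)$ and Hamilton's equations
\[
\sP'=x+\sP(\sP+2\sQ-t),\qquad \sQ'=-y-\sQ(\sQ+2\sP-t).
\]
Replace $\sQ$ by $t-\sP-\sQ-x/\sP$. The new pair solves the same system with $y+1$ in
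place of $y$ and both right-hand sides negated, which corresponds to $\hbar=-1$. The
expression for $H$ becomes $H+\sP$. For the last claim, apply this transformation to
the solution $\sQ=0$, $\sP=-\psi'/\psi$, $H=0$ at $(x,y)=(1,0)$.
\end{proof}

\subsection{The planar solution}

Let $p,q$ be the power series solving (\ref{pq}) with $X=x/t^2$, $Y=y/t^2$, and put
$P=tp$, $Q=tq$, $s=t\sigma$. Thus
\begin{equation}\label{PQ}
x=P(s+P),\qquad y=Q(s+Q),\qquad t=s+2P+2Q .
\end{equation}
The pair $(P,Q)$ annihilates the right-hand sides of Hamilton's equations, and the
solution of (\ref{E1}), (\ref{E2}) at $\hbar=0$ is $W_0=PQ$, $H_0=sPQ$. We set
\begin{equation}\label{Glam}
G=H_0+tW_0=2t^3pqr,\qquad \lambda^2=t^2\Delta=t^2-\tfrac12K''(W_0).
\end{equation}
Then $G^2=K(W_0)$ and $2tG=K'(W_0)$, and differentiation gives
\begin{equation}\label{flow}
W_0'=-G/\lambda^2,\qquad G'=-tG/\lambda^2,\qquad \lambda\lambda'=t+6G/\lambda^2 .
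\end{equation}

Let $x,y>0$. The positive solutions of (\ref{PQ}) with $s>0$ are parametrised by $s$.
The function $\lambda^2=s^2-4PQ$ increases with $s$, and
$dt/ds=\lambda^2/((s+2P)(s+2Q))$. So $\lambda^2$ has one zero, at $t=t_c(x,y)$ say, and
$(p,q)\mapsto(X,Y)$ is a diffeomorphism of $\cG$ onto $\{t_c(X,Y)<1\}$. Its Jacobian is
$\Delta$. By Pringsheim's theorem the series $P,Q$, which have nonnegative
coefficients, converge for $|t|>t_c$ and diverge for $|t|<t_c$.

Differentiating (\ref{La}) gives $dL_1=-c_{11}dX-c_{12}dY$ and
$dL_2=-c_{12}dX-c_{22}dY$, where
\begin{equation}\label{cij}
c_{11}=\frac{1-q}{pr\sqrt\Delta}+\frac{12q}{\Delta^{3/2}},\quad
c_{12}=\frac{6\sigma}{\Delta^{3/2}}-\frac1{r\sqrt\Delta},\quad
c_{22}=\frac{1-p}{qr\sqrt\Delta}+\frac{12p}{\Delta^{3/2}} .
\end{equation}
From these one checks that $X\,dL_1+Y\,dL_2=\frac12d\sqrt\Delta$. Hence
\begin{equation}\label{da}
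da=-L_1\,dX-L_2\,dY=(2qL_2-\sigma L_1)\,dp+(2pL_1-\sigma L_2)\,dq ,
\end{equation}
and $A(t):=t^2a$ equals $\int_{t_c}^t\lambda\,dt$. As $t\to+\infty$,
\begin{equation}\label{Ainf}
A=\tfrac12t^2-x\log(et^2/x)-y\log(et^2/y)+o(1).
\end{equation}
For complex $x,y$ we let $A$ be the primitive of $\lambda$ satisfying (\ref{Ainf})
with principal logarithms. We use $\xi=A(t)$ as a local coordinate and write a dot
for $d/d\xi$. With
\[
\kappa_1=t/\lambda^3,\qquad \kappa_2=G/\lambda^5,\qquad \kappa_3=1/(t\lambda),
\]
Eq.~(\ref{flow}) becomes
\begin{equation}\label{kap}
\dot G/G=-\kappa_1,\qquad \dot\lambda/\lambda=\kappa_1+6\kappa_2,\qquad
\dot t/t=\kappa_3 .
\end{equation}

\begin{proposition}\label{pN}
On $\cG$ we have $a\asymp\Delta^{5/2}/\sigma^2$. For $x,y>0$, the functions $W_0$ and
$\Delta$ are holomorphic in $z=t^2$ outside $[0,z_c]$, where $z_c=t_c^2$. The function
$\Delta$ increases on $(z_c,\infty)$, and for $\Ima z>0$
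\begin{equation}\label{arg}
\Ima W_0<0,\qquad 0\le\arg\Delta\le\arg(z-z_c).
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{kap}),
\[
\frac d{d\xi}\frac1{\kappa_1+6\kappa_2}
=\frac{3\kappa_1^2-\kappa_1\kappa_3+54\kappa_1\kappa_2+180\kappa_2^2}
{(\kappa_1+6\kappa_2)^2}.
\]
This lies in $[2,5]$ because $\kappa_3=\Delta\kappa_1\le\kappa_1$. Integrating from
$t_c$ gives $a\asymp\Delta^{5/2}/(\Delta+12pqr)$. Since $\frac12\le r\le1$, the first
claim follows.

Iterate $(P,Q)\mapsto(x/(t-P-2Q),\,y/(t-Q-2P))$, starting from $(0,0)$. The iterates
are Stieltjes transforms of symmetric positive measures, whose moments increase to the
coefficients of $P$ and $Q$. So $P,Q$ are Stieltjes transforms of symmetric measures on
$[-t_c,t_c]$, and $W_0=PQ$ is holomorphic in $z$ outside $[0,z_c]$. The identity
$K'(W_0)^2=4zK(W_0)$ and the open mapping theorem show that $W_0$ is not real when $z$
is not real. As $W_0\sim xy/z$ at infinity, it follows that
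$W_0=\int_0^{z_c}(z-u)^{-1}d\nu(u)$ with $\nu\ge0$.

The same identity shows that for $z<0$ the function $W_0$ never reaches the larger zero
of $K'$. Hence $\frac12K''(W_0)=4(x+y)+12W_0>0$ there, and so
$12\int d\nu/u\le4(x+y)$. Partial fractions in (\ref{Glam}) now give
$\Delta=1-\int(z-u)^{-1}d\mu(u)$ for a positive measure $\mu$ on $[0,z_c]$. Since
$\Delta(z_c)=0$,
\[
\Delta=\int\frac{z-z_c}{z-u}\,\frac{d\mu(u)}{z_c-u},
\]
which proves the remaining claims.
\end{proof}

\subsection{Positivity}

Let $\cW_g(p,q)$ be $W_g$ at $t=1$, so that
\begin{equation}\label{cW}
\cW_g=\sum_{v,f\ge1}(2n+1)M_g(v,f)X^vY^f .
\end{equation}
A bijective description of the genus $g$ series in terms of $p,q$ is given in
\cite{AL}. The property we need follows quickly from (\ref{E1}).

\begin{proposition}\label{pPos}
$\cW_g$ is a power series in $p,q$ with nonnegative coefficients, convergent on $\cG$.
\end{proposition}
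\begin{proof}
For $g\ge1$, Eq.~(\ref{E1}) reads
\[
\lambda^2W_g+tH_g=R_g:=W_{g-1}''+6\sum_{i=1}^{g-1}W_iW_{g-i}.
\]
Take $w=W_0$ as independent variable at fixed $x,y$. By (\ref{flow}),
$GH_g=\int_0^wR_g\,dw$. Put $\mu=w/y$ and $\nu=w/x$. Then
\[
K=4xyw(1+\mu)(1+\nu),\qquad
K\lambda^2=4x^2y^2\Pi,\qquad \Pi=1-6\mu\nu-4\mu\nu(\mu+\nu)-3\mu^2\nu^2,
\]
and
\[
W_g=\frac{KR_g-\frac12K'\int_0^wR_g\,dw}{4x^2y^2\Pi},\qquad
\partial_t^2=\varphi\,\partial_w^2+\tfrac12(\partial_w\varphi)\,\partial_w,\qquad
\varphi=\frac{K^3}{16x^4y^4\Pi^2}.
\]
In the first numerator, a monomial $w^k$ of $R_g$ and a monomial $w^j$ of $K$ combine
with the factor $1-j/(2k+2)$. This is positive, as $j\le3$ and $k\ge1$. By induction,
$W_g$ is $w(w/xy)^{2g}$ times a series in $\mu,\nu$ with nonnegative coefficients,
which converges for $\mu,\nu>0$ with $\Pi>0$. That inequality holds on $\cG$. Finally,
at $t=1$ we have $w=pq$ and
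\[
\mu=\frac p{1-q-2p},\qquad \nu=\frac q{1-p-2q},\qquad
\frac w{xy}=\frac1{(1-p-2q)(1-q-2p)} .
\]
These are series with nonnegative coefficients, convergent on $\cG$.
\end{proof}

\section{Sectorial Solutions of PIV}

\subsection{Admissible parameters}

We need some complex values of $x,y$ as well as the positive ones. A {\it reference}
is a pair $x_*,y_*\ge0$ with $x_*\ge y_*$. Denote by $\Delta_*(z)$ and $z_c$ the
corresponding quantities of Prop.~\ref{pN}. For $y_*=0$ they are $1-4x_*/z$ and $4x_*$,
and the statements made there about $\Delta$ still hold, with monotonicity in the weak
sense.

Let $x,y\in\mathbb C\setminus\{0\}$ and $z_0>0$. Call $(x,y,z_0)$ {\it admissible} if,
for some reference with $z_c<z_0$, the planar solution continues holomorphically from
$z=+\infty$ to
\[
\Omega=\{z:\ |z-z_c|>\tfrac14(z_0-z_c),\ |\arg(z-z_c)|<\tfrac78\pi\},
\]
and on $\Omega$ we have $|\Delta/\Delta_*-1|\le\frac1{100}$, $G\ne0$, and $\arg G$
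varies by at most $3\pi$.

\begin{proposition}\label{pAdm}
If $x,y>0$ and $z_0>t_c^2$, then $(x,y,z_0)$ is admissible. There is $\epsilon>0$ such
that $(x,y,1)$ is admissible whenever $xy\ne0$ and, for some $x_*\in[0,\frac14)$,
\begin{equation}\label{near}
|x-x_*|\le\epsilon(1-4x_*),\qquad |y|\le\epsilon(1-4x_*)^{3/2}.
\end{equation}
\end{proposition}
\begin{proof}
The first claim follows from Prop.~\ref{pN} and $G^2=K(W_0)$, with $(x,y)$, suitably
ordered, as its own reference.

For the second take the reference $(x_*,0)$, and put $s_*=\sqrt{z-4x_*}$. On $\Omega$
we have $|s_*|^2+|x|\le C|t|^2$, $|t+s_*|\asymp|t|$, $|x-x_*|\le C\epsilon|s_*|^2$ and
$|ty|\le C\epsilon|s_*|^3$. The system (\ref{PQ}) amounts to
\[
Q=\frac y{Q+s},\qquad s^2=(t-2Q)^2-4x,\qquad P=\frac{2x}{t-2Q+s}.
\]
On the disc $|Q|\le2|y/s_*|$ we may take $s=s_*(1+O(\epsilon))$. The map
$Q\mapsto y/(Q+s)$ then sends this disc strictly into itself, so it has a unique fixed
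point, holomorphic in all variables. For this solution
\[
\lambda^2=s^2-4PQ=s_*^2(1+O(\epsilon)),\qquad
G=PQ(t+s)=\frac{2xy}{s_*}(1+O(\epsilon)).\qedhere
\]
\end{proof}

By (\ref{scale}), with $x_*=0$, every $(x,y,z_0)$ with $xy\ne0$ and $z_0$ large enough
is admissible, locally uniformly in $x,y$.

Fix admissible data, and put
\[
D(z)=|\Delta|^{1/2}|z-z_c|,\qquad D_0=D(z_0).
\]
For $\vartheta\in[0,\pi]$ let $\cC_\vartheta$ be the closed cone with vertex $0$ lying
between the directions
\[
\psi_-=-\tfrac34(\pi-\vartheta),\qquad \psi_+=\tfrac34\vartheta .
\]
A disc of radius $c|z-z_c|$ about any $z\in z_0+\cC_\vartheta$ lies in $\Omega$. The
arguments of $t$, $\Delta$ and $G$ have bounded oscillation there, so their logarithmic
derivatives in $z$ are $O(1/|z-z_c|)$. Since $d\xi=\frac12\sqrt\Delta\,dz$,
Eq.~(\ref{kap}) and Cauchy's estimate give
\begin{equation}\label{kb}
\kappa_j=O(1/D),\qquad \dot\kappa_j=O(1/D^2),
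\end{equation}
and likewise for higher derivatives. The same reasoning gives
$|\Delta(z)|\asymp\Delta_*(z_c+|z-z_c|)$. As $\Delta_*$ is monotone, it follows that
\begin{equation}\label{Db}
D(z')\ge cD(z)\quad(z'\in z+\cC_\vartheta),\qquad
\int_z^{+\infty}\frac{|d\xi|}{D^2}\le\frac C{D(z)}\quad(z\ge z_0).
\end{equation}
For positive $x,y$, taken as their own reference, we also get $D\asymp A$ on
$(z_c,\infty)$.

By (\ref{arg}), on $z_0+\cC_\vartheta$ the angle $\arg\sqrt\Delta$ is within
$\frac1{100}$ of $[\psi_-/2,\psi_+/2]$. Consequently, if
$|\arg\hbar-\vartheta|\le\pi/20$, then at every point of this cone
\begin{equation}\label{prog}
\pm\Rea(d\xi/\hbar)\ge c\,|d\xi/\hbar|\qquad\text{in the direction }\psi_\pm .
\end{equation}

\subsection{Existence and uniqueness}

Substitute
\[
W=W_0+\frac G{\lambda^3}\,u,\qquad H=H_0+G\kappa_3k,\qquad u_1=\hbar\dot u,
\]
and put $\gamma_1=-4\kappa_1-18\kappa_2$ and $\gamma_2=-3\kappa_1-12\kappa_2$. These are
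the logarithmic derivatives in $\xi$ of $G/\lambda^3$ and $G/\lambda^2$. Equations
(\ref{E2}) and (\ref{E1}) become, respectively,
\begin{gather}
k\,(2+2\kappa_1u+\kappa_3k)=\kappa_1\big[(\hbar-u_1-\hbar\gamma_1u)^2-u^2
+4\kappa_2u^3\big],\label{keq}\\
\hbar^2\ddot u-u=F:=\hbar^2\gamma_2-\hbar(\gamma_1+\gamma_2)u_1
-\hbar^2(\dot\gamma_1+\gamma_1\gamma_2)u-6\kappa_2u^2+k .\label{ueq}
\end{gather}
We take the small root $k$ of (\ref{keq}). The relation $H'=-W$ then follows by
differentiating (\ref{E2}). By (\ref{kb}), $F$ is holomorphic and $O(D)$ on the
polydisc $|\hbar|,|u|,|u_1|\le cD$. It has no constant or linear term, and its
quadratic part is
\begin{equation}\label{quad}
(\gamma_2+\tfrac12\kappa_1)\hbar^2+(6\kappa_1+30\kappa_2)\hbar u_1
-(6\kappa_2+\tfrac12\kappa_1)u^2+\tfrac12\kappa_1u_1^2 .
\end{equation}

\begin{proposition}\label{pEx}
There are $\eta_0,c_0>0$ with the following property. For admissible data,
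$0<|\hbar|\le\eta_0D_0$ and $|\arg\hbar-\vartheta|\le\pi/20$, Eq.~(\ref{ueq}) has
exactly one solution on $z_0+\cC_\vartheta$ with $|u|+|u_1|\le c_0D_0$. It satisfies
\begin{equation}\label{ub}
|u|+|u_1|\le C|\hbar|^2/D
\end{equation}
and is holomorphic in $\hbar$ and in the parameters. The solutions for nearby
$\vartheta$ agree where both are defined. The corresponding $H$, $W$, $W'$ have the
series (\ref{Hdef}) and its derivative as asymptotic expansions, both as $\hbar\to0$
and as $z\to\infty$ in the cone.
\end{proposition}
\begin{proof}
For bounded solutions, (\ref{ueq}) is equivalent to the equations
\[
(u\pm u_1)(\xi)=\mp\frac1\hbar\int_\xi^\infty e^{\pm(\xi-\xi')/\hbar}F\,d\xi' ,
\]
where the integrals run along the rays of direction $\psi_\pm$ in the $z$-plane. By
(\ref{prog}) these two integral operators are bounded in the supremum norm by an
absolute constant. On the ball $|u|+|u_1|\le c_0D_0$ we have
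$F=O((|\hbar|^2+|u|^2+|u_1|^2)/D)$, with Lipschitz constant $O(\eta_0+c_0)$. So for
$c_0$ and then $\eta_0$ small we have a contraction. Its fixed point is
$O(|\hbar|^2/D_0)$ and is holomorphic in the parameters.

The same argument applies on each cone $z+\cC_\vartheta$ with
$z\in z_0+\cC_\vartheta$, and with (\ref{Db}) this gives (\ref{ub}). It also applies on
the intersection of two nearby cones, which gives the agreement.

By induction and (\ref{kb}), the term of order $\hbar^{2g}$ in the formal solution $u$
is $O_g(|\hbar|^{2g}D^{1-2g})$. The sum of the terms with $g<N$ therefore solves
(\ref{ueq}) up to $O_N(|\hbar|^{2N}D^{1-2N})$. Once $|\hbar|/D(z)$ is small enough, the
contraction on $z+\cC_\vartheta$ shows that this sum differs from $u$ by the same
order, and similarly for $u_1$. This proves both expansions.
\end{proof}

\subsection{Calculation of the Stokes multiplier}

For $|\arg\hbar|\le\pi/20$, let $W^\downarrow$ be the solution on $z_0+\cC_0$, and let
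$W^\uparrow$ be the solution on $z_0+\cC_\pi$ with parameter $-\hbar$. They solve the
same equations, and both are defined for real $z\ge z_0$. Put
$\omega=\sqrt{G/\lambda}$, with $\omega\sim\sqrt2\,x^{1/2}y^{1/2}/t$ at infinity.

\begin{proposition}\label{pSt}
For admissible data, $0<\hbar\le\eta_0D_0$ and real $z\ge z_0$,
\begin{equation}\label{jump}
W^\downarrow-W^\uparrow=
\frac{i\,\hbar^{1/2}\,\omega\,e^{-A/\hbar}}
{2\sqrt\pi\;\Gamma^*(x/\hbar)\,\Gamma^*(y/\hbar)}\,\big(1+O(\hbar/D)\big).
\end{equation}
\end{proposition}
\begin{proof}
{\it The form of the jump.} Let $|\arg\hbar|\le\pi/20$ and $\eta=|\hbar|/D$. By
(\ref{quad}) and (\ref{ub}), the difference $d$ of the two functions $u$ solves a
linear equation
\[
\hbar^2\ddot d=(1+O(\eta^2))\,d+\big((6\kappa_1+30\kappa_2)\hbar+O(\eta^2)\big)\hbar\dot d .
\]
By (\ref{kap}), $\dot\kappa_2/\kappa_2=-6\kappa_1-30\kappa_2$. So
$d_1=\kappa_2^{1/2}d$ solves
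\[
\hbar^2\ddot d_1=(1+O(\eta^2))\,d_1+O(\eta^2)\,\hbar\dot d_1 .
\]
Along the real $z$-axis $\Rea(\xi/\hbar)$ increases, and
$\int_z^\infty\eta^2|d\xi/\hbar|=O(\eta)$ by (\ref{Db}). The usual Volterra iteration
\cite[Ch.~6]{Ol} gives a solution $e^{-\xi/\hbar}(1+O(\eta))$, whose derivative is
$-\hbar^{-1}e^{-\xi/\hbar}(1+O(\eta))$. Any independent solution grows exponentially,
and $d_1$ does not. Hence
\begin{equation}\label{Jform}
J:=W^\downarrow-W^\uparrow=b(\hbar)\,\omega\,e^{-A/\hbar}(1+O(\eta)),
\end{equation}
where $b$ does not depend on $z$ and is holomorphic in $\hbar$ and the parameters.

For $\hbar=1$ and any $x,y\ne0$, Eq.~(\ref{Ainf}) turns this into
\[
J=\big(2\pi i\,S(x,y)+o(1)\big)\,t^{2x+2y-1}e^{-t^2/2},\qquad t\to+\infty,
\]
with $S$ symmetric and holomorphic. Put $\phi=\sqrt{2\pi}\,\Gamma(x)\Gamma(y)S$. By
scaling and uniqueness, for $\hbar>0$,
\begin{equation}\label{bphi}
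b(\hbar)=\frac{i\,\hbar^{1/2}\,\phi(x/\hbar,y/\hbar)}
{2\sqrt\pi\;\Gamma^*(x/\hbar)\,\Gamma^*(y/\hbar)} .
\end{equation}
It remains to prove that $\phi=1$. By analyticity we may assume $x,y>0$.

{\it The B\"acklund shift.} Let $\hbar=1$, and apply (\ref{shift}) to the solution
$\uparrow$ or $\downarrow$. Far out in its cone, the result has an asymptotic expansion
in odd powers of $1/t$ beginning with $x(y+1)/t$. By (\ref{E1}) this expansion is the
series (\ref{Hdef}) for $(x,y+1)$. By the uniqueness in Prop.~\ref{pEx}, the result is
therefore the solution $\uparrow$ or $\downarrow$ for $(x,y+1)$.

As $t\to+\infty$, the jumps of $H$ and $W'$ are $(1+o(1))J/t$ and $-(1+o(1))tJ$. So the
jump of (\ref{shift}) is $(1+o(1))tJ/y$. Hence $S(x,y+1)=S(x,y)/y$, and $\phi$ has
period $1$ in each variable.

{\it The classical solution.} The Stieltjes transforms $\psi^\uparrow,\psi^\downarrow$
of the standard Gaussian law, continued from the upper and the lower half-plane, solve
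$\psi'+t\psi=1$. They have the same expansion, beginning with $1/t$, in the respective
cones. By Prop.~\ref{pB} and uniqueness, $W^{\uparrow,\downarrow}
=(\log\psi^{\uparrow,\downarrow})''$ for $x=y=1$. Since
$\psi^\downarrow-\psi^\uparrow=i\sqrt{2\pi}\,e^{-t^2/2}$, we get
$S(1,1)=1/\sqrt{2\pi}$. Thus $\phi=1$ at all pairs of positive integers.

{\it The periodic factor.} Let $x,y$ be positive integers and $|\arg\hbar|<\pi/20$.
The function $D$ increases from $0$ to $\infty$ on $(z_c,\infty)$. So we may choose
$z_0$ such that $D_0/|\hbar|$ is a fixed large constant. Then $A(z_0)=O(|\hbar|)$, and
comparison of (\ref{Jform}) with (\ref{ub}) at $z_0$ gives
\[
|b(\hbar)|\le C\kappa_2^{1/2}|\hbar|^2/D_0\le C|\hbar|^{1/2}.
\]
By (\ref{bphi}), the function $\zeta\mapsto\phi(x\zeta,y\zeta)$ is therefore
holomorphic and bounded for $|\zeta|>1$, $|\arg\zeta|<\pi/20$. It has period $1$, so it
extends to a bounded entire function, and it is constant. The constant is
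$\phi(x,y)=1$. Rays of rational slope are dense, so $\phi=1$ everywhere.
\end{proof}

\section{Application to Maps of Large Genus}

\subsection{Calculation of $\cW_g$}

We use the bounds
\begin{equation}\label{gam}
|1/\Gamma^*(w)|\le C\min(1,|w|^{1/2})\quad(|\arg w|\le\pi),\qquad
1/\Gamma^*(w)\asymp\min(1,w^{1/2})\quad(w>0).
\end{equation}
They follow from Stirling's formula and the reflection formula. Note also that
$\log\Gamma^*(w)$ is a Lipschitz function of $\log w$ for $w>0$.

\begin{proposition}\label{pLG}
Let $(x,y,1)$ be admissible, $g\ge1$ and $\rho=\eta_0D_0$. Then at $t=1$
\begin{equation}\label{disp}
W_g=\frac\omega{2\pi^{3/2}}\int_0^\rho
\frac{e^{-A/\hbar}\,(1+O(\hbar/D_0))}{\Gamma^*(x/\hbar)\,\Gamma^*(y/\hbar)}\,
\frac{d\hbar}{\hbar^{2g+1/2}}
+O\big(|\omega|\,|\kappa_2|^{1/2}D_0\,\rho^{-2g}\big).
\end{equation}
As $g\to\infty$, uniformly for $(p,q)\in\cG$,
\begin{equation}\label{real}
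\cW_g(p,q)\sim\frac{\sqrt{2pqr}}{2\pi^{3/2}\Delta^{1/4}}\;
\frac{\Gamma(2g-\frac12)\,a^{1/2-2g}}{\Gamma^*(2gX/a)\,\Gamma^*(2gY/a)} .
\end{equation}
\end{proposition}
\begin{proof}
The values at $z=1$ of the solutions of Prop.~\ref{pEx} fit together to a holomorphic
function $U(\hbar)$ on $0<|\hbar|\le\rho$, $0\le\arg\hbar\le\pi$. It has the expansion
$\sum\hbar^{2g}W_g$. Integrate $(U-W_0)\hbar^{-2g-1}$ round the upper half of an
annulus with outer radius $\rho$. Only even powers occur in the expansion, so as the
inner radius tends to $0$ the inner arc contributes $\pi iW_g$. Therefore
\[
\pi iW_g=\int_0^\rho\big(W^\downarrow-W^\uparrow\big)\frac{d\hbar}{\hbar^{2g+1}}
+\int_{|\hbar|=\rho,\ \Ima\hbar\ge0}(U-W_0)\frac{d\hbar}{\hbar^{2g+1}} .
\]
Now (\ref{jump}) and (\ref{ub}) give (\ref{disp}).

For $(p,q)\in\cG$ take $(x,y)=(X,Y)$, so that $A=a\asymp D_0$. In the variable
$\tau=a/\hbar$ the integral in (\ref{disp}) is taken against
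$\tau^{2g-3/2}e^{-\tau}d\tau$. This measure concentrates at $\tau=2g(1+O(g^{-1/2}))$,
which yields the right-hand side of (\ref{real}).

To bound the last term of (\ref{disp}) we may assume $q\le p$. Then $X\ge Y$ and
$p\le2X$. By Prop.~\ref{pN}, $a\kappa_2\asymp pq/\sigma^2<\frac14$ and
$q/\sigma^2\le Y/\sigma^3\le CY/a$. Since $a\le\frac12$, it follows that
\[
a\kappa_2\le C\min(1,X/a)\min(1,Y/a).
\]
By (\ref{gam}), the last term of (\ref{disp}) is thus at most $C^g/\Gamma(2g-\frac12)$
times the main term.
\end{proof}

\subsection{The saddle point}

\begin{proposition}\label{pSad}
The equations (\ref{saddle}) have exactly one solution in $\cG$. At this point
\begin{equation}\label{Sigma}
\Sigma=\begin{pmatrix}v&0\\0&f\end{pmatrix}
+\frac1{2g}\begin{pmatrix}v^2&vf\\vf&f^2\end{pmatrix}
-\frac{2g}a\begin{pmatrix}X^2c_{11}&XYc_{12}\\XYc_{12}&Y^2c_{22}\end{pmatrix}.
\end{equation}
\end{proposition}
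\begin{proof}
By (\ref{da}), the solutions are the critical points of $-2g\log a-v\log X-f\log Y$.
This function tends to $+\infty$ at the boundary of $\cG$, so it has a critical point.
In the coordinates $(\log X,\log Y)$ the domain is convex, being a domain of
convergence, and each $\log\cW_h$ is convex by (\ref{cW}). By (\ref{real}), $-\log a$
is the limit of $(2h)^{-1}\log(\cW_h/(2h)!)$ as $h\to\infty$, so it is convex. If there
were two critical points, our function would be constant between them. By analyticity
it would be constant on the whole chord through them, which is impossible. Formula
(\ref{Sigma}) follows from (\ref{cij}) and (\ref{da}).
\end{proof}

From now on we fix a sequence of triples $(v,f,g)$ with $g\to\infty$, and $(p,q)$
denotes the solution of (\ref{saddle}). To prove (\ref{main}) it is enough to prove it
along some subsequence of any such sequence. Constants may now depend on the sequence.

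By symmetry we may assume $q\le p$, so that $L_1\le L_2$ and $2q<\sigma$. We have
\begin{equation}\label{Lform}
e^{L_1}=\frac{(1-2q+\sqrt\Delta)^2}{4pr}\asymp\frac1p,\qquad
e^{L_2}=\frac{(1-2p+\sqrt\Delta)^2}{4qr}\asymp\frac{\sigma^2}q ,
\end{equation}
and $X\asymp p$, $Y\asymp q\sigma$. After passing to a subsequence we are in one of
three regimes. The estimates listed follow from (\ref{Lform}), (\ref{saddle}) and
$a\asymp\Delta^{5/2}/\sigma^2$.
\begin{itemize}
\item[I.] $L_2$ is bounded. Then $p\asymp1$, $q\asymp\sigma^2$,
$L_1\asymp\sqrt\Delta$ and $L_2\asymp\sqrt\Delta/\sigma$. Hence
$v\asymp g\sigma^2/\Delta^2$ and $f\asymp g\sigma^4/\Delta^2\asymp vq$.
\item[II.] $L_1$ is bounded and $L_2\to\infty$. Then $p\asymp1$, $qL_2=o(\sigma^2)$,
$\Delta\sim\sigma^2$ and $L_1\asymp\sigma$. Hence $v\asymp g/\sigma^2$ and
$f\asymp vqL_2=o(g)$.
\item[III.] $L_1\to\infty$. Then $p,q\to0$ and $a\to\frac12$. Hence $v\sim4gpL_1$ and
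$f\sim4gqL_2$ are both $o(g)$.
\end{itemize}
In all three regimes $f=O(v)$.

Let a tilde denote evaluation at $(\tilde p,\tilde q)=(pe^{\theta_1},qe^{\theta_2})$,
by analytic continuation in $\theta$ from $\theta=0$. Put
\[
\Psi(\theta)=-2g\log(\tilde a/a)-v\log(\tilde X/X)-f\log(\tilde Y/Y).
\]
This function and its gradient vanish at $\theta=0$. Subscripts on $\Psi$ denote
derivatives in $\theta_1,\theta_2$.

\begin{proposition}\label{pH}
Fix any $R>0$ and a sufficiently small $c>0$. The following estimates hold uniformly
for complex $\theta$ in the stated polydiscs.
\begin{itemize}
\item[\rm I.] For $|\theta_1|\le c\Delta/\sigma$ and $|\theta_2|\le c\Delta/\sigma^2$:
\[
\Psi_{11}=O(v),\qquad \Psi_{12}=O(\sqrt{vf}),\qquad \Psi_{22}=O(f).
\]
\item[\rm II.] For $|\theta_1|\le c\sigma$ and $|\theta_2|\le R$:
\[
\Psi_{11}=O(v),\qquad \Psi_{12}=o(\sqrt{vf}),\qquad
\Psi_{22}=f\big(e^{\theta_2}+O(|\theta_1|/\sigma)+o(1)\big).
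\]
\item[\rm III.] For $|\theta_1|,|\theta_2|\le R$:
\[
\Psi_{11}=v(e^{\theta_1}+o(1)),\qquad \Psi_{12}=o(\sqrt{vf}),\qquad
\Psi_{22}=f(e^{\theta_2}+o(1)).
\]
\end{itemize}
\end{proposition}
\begin{proof}
We work on polydiscs of twice the size and apply Cauchy's estimate. By (\ref{da}),
\begin{equation}\label{grad}
\partial_{\theta_1}\tilde a=\tilde p\,(2\tilde q\tilde L_2-\tilde\sigma\tilde L_1),
\qquad
\partial_{\theta_2}\tilde a=\tilde q\,(2\tilde p\tilde L_1-\tilde\sigma\tilde L_2).
\end{equation}
The three second derivatives, in the order $11$, $12$, $22$, of $v\log\tilde X$ are
$O(vp)$, $O(vpq)$, $O(vq)$. Those of $f\log\tilde Y$ are $O(fp/\sigma^2)$,
$O(fpq/\sigma^2)$, $O(fq/\sigma)$.

In Regime I, the ratios $\tilde\sigma/\sigma$ and $\tilde\Delta/\Delta$ are $1+O(c)$.
Each $\tilde L_j$ has the form $\log\frac{1+w}{1-w}=2w+O(w^3)$ with $|w|$ bounded away
from $1$. Insert this in (\ref{grad}), and use the identities
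\[
\sigma(1-2p)-2q(1-2q)=\sigma(1-2q)-2p(1-2p)=\Delta
\]
for the linear terms. We obtain
$\partial_{\theta_1}\tilde a=O(\Delta^{3/2}/\sigma)$ and
$\partial_{\theta_2}\tilde a=O(\Delta^{3/2})$. Hence $\tilde a/a=1+O(c)$. Since
$\Delta/\sigma\asymp\sqrt{g/v}$ and $\Delta/\sigma^2\asymp\sqrt{g/f}$, the claim
follows.

In Regime II, $\tilde L_1=O(\sigma)$, and $\tilde L_2=L_2+O(1)$ by (\ref{Lform}). So
\begin{equation}\label{gradII}
\partial_{\theta_1}\tilde a=O(\sigma^2),\qquad
\partial_{\theta_2}\tilde a=-\tilde q\tilde\sigma L_2(1+o(1)).
\end{equation}
Both $\tilde a/a$ and $\tilde\sigma/\sigma$ are $1+O(|\theta_1|/\sigma)+o(1)$, and
$vq=o(f)$. It follows that
\[
\Psi_2=f\big(e^{\theta_2}-1+O(|\theta_1|/\sigma)+o(1)\big).
\]
This gives the formula for $\Psi_{22}$, and
$\Psi_{12}=O(f/\sigma)=O(f\sqrt{v/g})=o(\sqrt{vf})$. Also
$\Psi_{11}=O(g/\sigma^2+v+f/\sigma^2)=O(v)$.

In Regime III, $\tilde L_j=L_j+O(1)$, so
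\begin{equation}\label{gradIII}
\partial_{\theta_1}\tilde a=-\tilde pL_1(1+o(1)),\qquad
\partial_{\theta_2}\tilde a=-\tilde qL_2(1+o(1)).
\end{equation}
Moreover $fp=o(v)$ and $vq=o(f)$. Hence $\Psi_1=v(e^{\theta_1}-1+o(1))$ and
$\Psi_2=f(e^{\theta_2}-1+o(1))$, which gives the claim.
\end{proof}

\subsection{Calculation of $M_g(v,f)$}

Apply Cauchy's formula to (\ref{cW}) and change variables from $(X,Y)$ to $(p,q)$.
This is the Lagrange--Good formula \cite{Go}, and by Prop.~\ref{pPos} it gives
\begin{equation}\label{Good}
(2n+1)M_g(v,f)=\frac{\cW_g(p,q)}{X^vY^f}\,\frac{pq\Delta}{XY}\;I,\qquad
I=\frac1{(2\pi)^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi
\frac{\tilde\Delta}\Delta\,\Phi(i\alpha,i\beta)\,d\alpha\,d\beta .
\end{equation}
Here $\theta=(i\alpha,i\beta)$ in the integral, and
\[
\Phi(\theta)=\frac{\tilde\cW_g}{\cW_g}\,e^{-v\theta_1-f\theta_2}
\Big(\frac{1-p-2q}{1-\tilde p-2\tilde q}\Big)^{v+1}
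\Big(\frac{1-q-2p}{1-\tilde q-2\tilde p}\Big)^{f+1}.
\]
By Prop.~\ref{pPos}, $\Phi$ is the Laplace transform of a probability measure on
$\mathbb Z^2$.

\begin{proposition}\label{pDom}
For $\theta=(i\alpha,i\beta)$ with $|\alpha|,|\beta|\le\pi$,
\[
\big|(\tilde\Delta/\Delta)\,\Phi(\theta)\big|\le Ce^{-c(v\alpha^2+f\beta^2)} .
\]
\end{proposition}
\begin{proof}
We have $\tilde\Delta-\Delta=O(\sigma|\alpha|+\alpha^2+q|\beta|)$. In each regime this
gives $|\tilde\Delta/\Delta|\le C(1+v\alpha^2+f\beta^2)$, so it suffices to bound
$\Phi$. By Prop.~\ref{pPos}, $|\tilde\cW_g|\le\cW_g$. Taking the real part of
$1-\tilde p-2\tilde q$, we get
\begin{equation}\label{triv}
|\Phi|\le e^{-cv(p\alpha^2+q\beta^2)} .
\end{equation}
This settles Regime I, where $p\asymp1$ and $vq\asymp f$.

In Regime II choose $\epsilon\to0$ so slowly that $f=o(\epsilon^2g)$. For
$|\alpha|\ge\epsilon\sigma$ we have $v\alpha^2\ge c\epsilon^2g$, and (\ref{triv}) again
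suffices.

It remains to treat Regime II with $|\alpha|\le\epsilon\sigma$, and Regime III.
Consider complex $\theta$ with $|\theta_2|\le4$, and with $|\theta_1|\le\epsilon\sigma$
in II or $|\theta_1|\le4$ in III. Take $x_*=p(1-p)$. Then $1-4x_*\sim\sigma^2$,
$\tilde X-x_*=o(\sigma^2)$ and $\tilde Y=o(\sigma^3)$. By Prop.~\ref{pAdm},
$(\tilde X,\tilde Y,1)$ is admissible, so (\ref{disp}) applies.

By analytic continuation from $\theta=0$, the left-hand side of (\ref{disp}) is
$\tilde\cW_g$, and $A=\tilde a$ up to the choice of logarithms in (\ref{Ainf}). For
$\theta=(i\alpha,i\beta)$, passing to principal values can add $\pm2\pi i\tilde Y$ only
if $|\beta|\ge3$. It can add $\pm2\pi i\tilde X$ only in Regime III with
$|\alpha|\ge3$. Since $g|\tilde Y|/a=o(f)$, and $g|\tilde X|/a=o(v)$ in Regime III, we
obtain
\[
g\,|A-\tilde a|/a=o(v\alpha^2+f\beta^2).
\]
We also have $A\sim a\asymp D_0$, and the moduli of $\tilde X$, $\tilde Y$, $\omega$ and
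$\kappa_2$ are comparable with their values at $\theta=0$. Bound the integrand of
(\ref{disp}) by means of (\ref{gam}), and repeat the proof of (\ref{real}) with
$\Rea A$ in place of $a$. This gives
\[
|\tilde\cW_g|\le C\,\cW_g\,(a/\Rea A)^{2g}.
\]
By (\ref{gradII}) and (\ref{gradIII}), the quantity $g(\Ima\tilde a/a)^2$ is
$O(v\alpha^2)+o(f\beta^2)$ in II, and $o(v\alpha^2+f\beta^2)$ in III. So, up to errors
of this size in the exponent, $|\Phi|\le Ce^{\Rea\Psi}$. Proposition \ref{pH} and
Taylor's formula now give
\begin{align*}
\log|\Phi|&\le C-f(1-\cos\beta)+O(v\alpha^2)+o(f\beta^2)&&\text{in II},\\
\log|\Phi|&\le C-v(1-\cos\alpha)-f(1-\cos\beta)+o(v\alpha^2+f\beta^2)&&\text{in III}.
\end{align*}
The second bound is the claim. In Regime II, the claim follows on taking a suitable
weighted geometric mean of the first bound and (\ref{triv}).
\end{proof}

\begin{proposition}\label{pMain}
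The formula (\ref{main}) holds as $g\to\infty$, uniformly in $v,f\ge1$.
\end{proposition}
\begin{proof}
Pass to a subsequence along which each of $v$, $f$ is either constant or tends to
infinity, and the Hessian of $\Psi$ at $0$ converges after the rescaling
\[
\theta=(\zeta_1/\sqrt v,\ \zeta_2/\sqrt f).
\]
Call the limit matrix $B$. For bounded $\zeta$, the ratios $\tilde\Delta/\Delta$,
$\tilde\sigma/\sigma$ and $\tilde a/a$ tend to $1$. In particular, for real $\zeta$ the
point $(\tilde p,\tilde q)$ lies in $\cG$, and (\ref{real}) applies to it.

Suppose first that $v,f\to\infty$. In the variables $\zeta$, the polydiscs of
Prop.~\ref{pH} have radii tending to infinity, and the second derivatives of $\Psi$ are
bounded on them. By Cauchy's estimate, $\Psi\to\frac12\zeta^TB\zeta$. For real $\zeta$,
Eq.~(\ref{real}) gives $\Phi=(1+o(1))e^\Psi$. Since $\Phi$ is the Laplace transform of
a probability measure, Vitali's theorem shows that
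$\Phi\to\exp(\frac12\zeta^TB\zeta)$ for all complex $\zeta$. By Prop.~\ref{pDom}, $B$
is positive definite and dominated convergence applies to (\ref{Good}). Thus
$I\sim1/(2\pi\sqrt{\det\Psi''(0)})$.

Suppose next that $f$ is constant and $v\to\infty$. We are then in Regime II or III,
and $2gY/a=f/L_2\to0$. The factor $\sqrt q/\Gamma^*(2gY/a)$ in (\ref{real}) is now
asymptotically proportional to $q$, and contributes $e^{\theta_2}$ to $\Phi$. By
Prop.~\ref{pH}, $B_{12}=0$, $B_{22}=1$, and
\[
\Phi\to\exp\big(\tfrac12B_{11}\zeta_1^2\big)\,
\exp\big(\theta_2+f(e^{\theta_2}-1-\theta_2)\big),
\]
first for real and then for complex arguments. The integral over $\beta$ becomes
\[
\frac1{2\pi}\int_{-\pi}^\pi e^{i\beta+f(e^{i\beta}-1-i\beta)}\,d\beta
=\frac{e^{-f}f^{f-1}}{(f-1)!}=\frac1{\sqrt{2\pi f}\;\Gamma^*(f)} .
\]
If $v$ is constant, we are in Regime III and $f$ is constant too. The same calculation
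then applies to both variables.

Since $\Gamma^*(w)\to1$ as $w\to+\infty$, all cases are summarised by
\[
I\sim\frac1{2\pi\sqrt{\det\Psi''(0)}\;\Gamma^*(v)\,\Gamma^*(f)} .
\]
The Jacobian of $(\log X,\log Y)$ with respect to $(\log p,\log q)$ is $pq\Delta/(XY)$.
As the gradient of $\Psi$ vanishes at $0$, we have
$\det\Psi''(0)=(pq\Delta/XY)^2\det\Sigma$. Substitute this and (\ref{real}) in
(\ref{Good}), and note that $2gX/a=v/L_1$ and $2gY/a=f/L_2$. The result is
(\ref{main}).
\end{proof}

\Note The constant can be checked at $v=f=1$. There $p=q\to0$, $4gpL_1\to1$,
$a^{-2g}\sim4^ge^2$ and $\det\Sigma\to1$. So (\ref{main}) reduces to
$4^g\Gamma(2g-\frac12)/\sqrt\pi$. This agrees with the exact value
$M_g(1,1)=(4g-1)!!/(2g+1)$ of \cite{HZ}.

\section{Conclusions -- A Programme}

We have determined $M_g(v,f)$ asymptotically for large genus, in every regime of $v$
and $f$. The proof had four steps.
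\begin{itemize}
\item The generating series was identified with a Painlev\'e Hamiltonian, with the
combinatorial weights as its parameters.
\item Its genus $g$ term was written as a moment of the jump between two sectorial
solutions, with errors depending only on $\hbar/D$.
\item The size of the jump was found from one B\"acklund shift and one classical
solution.
\item Coefficients were extracted using positivity, supplemented by the jump formula at
complex parameters when vertices or faces are scarce.
\end{itemize}

Three problems remain. The first is to bound the error in (\ref{main}). The second is
to find a formula that stays uniform in $v$ and $f$ when $g$ is bounded. The third is
to count hypermaps by black vertices, white vertices, faces and genus. There the
Laguerre ensemble and PV should replace the GUE and PIV. We expect the second and third
steps above to carry over, but an analogue of Prop.~\ref{pPos} would have to be found.

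\end{document}
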